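\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Biel}{\mathrm{B}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\spc}{\mathrm{sp}}
\newcommand{\Dbar}{\overline{\Delta}}

\begin{document}

\title[Automorphism groups of Enriques surfaces]{The automorphism group of an Enriques surface from its elliptic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

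\begin{abstract}
The bielliptic involutions of a complex Enriques surface generate a subgroup of finite index of its automorphism group, which is the whole group for the $155$ families of Brandhorst and Shimada. We determine this subgroup for every Enriques surface. It is obtained from the automorphism group of a very general Enriques surface by killing a root sublattice in each Mordell--Weil lattice. We show that it is generated by $55$ explicit involutions, and also by the translations along $19$ elliptic fibrations, and we give a closed formula for its abelianization. In particular, the minimal number of generators of the automorphism group of a very general Enriques surface is $54$.
\end{abstract}

\maketitle

\section{Introduction}

The elliptic pencils on an Enriques surface $Y$ produce automorphisms in two ways. A single pencil $|2F|$ gives the Mordell--Weil group of its Jacobian, which acts on $Y$ by translations. Two half-fibers with $F_1\cdot F_2=1$, or a half-fiber and a smooth rational curve with $F\cdot R=1$, give a double cover of a quartic del Pezzo surface, and hence a \emph{bielliptic involution}. We denote by $\Biel(Y)\subseteq\Aut(Y)$ the normal subgroup generated by the bielliptic involutions. It has finite index by \cite[Corollary~3.5]{BMS26}. Throughout the paper we work over $\mathbb{C}$.

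If $Y$ is very general, then $\Aut(Y)$ is the $2$-congruence subgroup $\Gamma$ of the Weyl group of the lattice $S_Y=\mathrm{Num}(Y)$ \cite{BP83}, and it equals $\Biel(Y)$ by a theorem of Coble \cite{All18}. When $Y$ acquires smooth rational curves the group changes drastically, and it can even become finite \cite{Kon86}. The problem of controlling this change goes back to Barth and Peters (see \cite[\S\,1]{BS22}). So far the structure of $\Aut(Y)$ has been found one family at a time, for instance for general nodal surfaces \cite{CD85,All18} and for surfaces of Hessian type \cite{Shi17}. Brandhorst and Shimada \cite{BS22} obtained by computer a generating set for each of their $155$ families of \emph{$(\tau,\overline{\tau})$-generic} Enriques surfaces. Moschetti, Rota, and Schaffler \cite{MRS23,MRS25} used these data to compute the non-degeneracy invariant of such surfaces. In \cite{MRS23} the new upper bound is for a surface whose group acts on $S_Y$ as an infinite dihedral group, and the complexity of the other groups is pointed out as an obstacle.

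In this paper we give one description of $\Biel(Y)$ which is valid for all $Y$. Let $W_Y$ be the group generated by the reflections $s_r$ in the classes $r$ of smooth rational curves, and let $\Delta(Y)$ be the union of the $W_Y$-orbits of these classes. Its image $\Dbar(Y)\subseteq S_Y/2S_Y$ is Nikulin's \emph{root invariant}. Let $n(Y)$ be the dimension of the span of $\Dbar(Y)$. Let $c(Y)$ be the largest number of parts in a partition of $\Dbar(Y)$ into nonempty sets whose spans form a direct sum. For a $(\tau,\tau)$-generic surface, these two numbers are the rank and the number of connected components of the Dynkin diagram $\tau$.

\begin{theorem}[Corollary~\ref{cor:generators} and Theorems~\ref{thm:kernel}, \ref{thm:abelianization}, \ref{thm:generic}]
\label{thm:main}
Let $Y$ be any complex Enriques surface.
\begin{enumerate}
\item There is a natural surjection $\Gamma\to\Biel(Y)$. Its kernel is generated by the elements $s_{r+2f}s_r$, where $r\in\Delta(Y)$ and $f$ is a primitive isotropic vector orthogonal to $r$.
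\item The group $\Biel(Y)$ is generated by $55$ explicit bielliptic involutions, and it can be generated by $54$ elements.
\item The group $\Biel(Y)$ is the subgroup generated by the Mordell--Weil groups of the elliptic fibrations on $Y$, and $19$ fibrations suffice.
\item The abelianization of $\Biel(Y)$ is $(\Z/2\Z)^k$, where
\[
k=\binom{11-n(Y)}{2}+c(Y)-1.
\]
\item If $Y$ is $(\tau,\overline{\tau})$-generic, then $\Biel(Y)=\Aut(Y)$.
\end{enumerate}
In particular, for a very general $Y$ the minimal number of generators of $\Aut(Y)$ is $54$.
\end{theorem}

Part (1) has a simple geometric meaning. Up to conjugation, $\Gamma$ contains $527$ Mordell--Weil lattices, each isomorphic to $E_8$. When the surface specializes, the components of the new reducible fibers span a root sublattice in each of them, and the corresponding translations become trivial. The theorem says that \emph{no other relation appears}. In particular, $\Biel(Y)$ depends only on the root invariant, and an inclusion $\Dbar(Y)\subseteq\Dbar(Y')$ induces a surjection $\Biel(Y)\to\Biel(Y')$. Part (3) says that every bielliptic involution is a product of translations. Generation by Mordell--Weil groups was recently studied for two families of K3 surfaces of Picard number $4$ in \cite{HO26}.

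The proofs use no computer calculations. In \S\,\ref{sec:gamma} we find generators for $\Gamma$ by propagating, along isotropic sequences, the relations which hold inside a single elliptic fibration. In \S\,\ref{sec:special} we pass from $\Gamma$ to an arbitrary surface. The idea that $\Gamma$ acts on every Enriques surface modulo $W_Y$ is not new (see \cite[\S\,3]{BGA24} and \cite[\S\,3]{BMS26}); what we add is the computation of the kernel. Part (5) is closely related to the volume formula \cite[Theorem~1.18]{BS22}, and we prove it directly in \S\,\ref{sec:generic}. We do not study the finite group $\Aut(Y)/\Biel(Y)$ for the remaining surfaces.

\section{Preliminaries on the Enriques lattice and the root invariant}

\subsection{The Enriques lattice}
\label{sec:lattice}

Let $L=S_Y\cong U\oplus E_8$, and let $W$ be the group of isometries of $L$ which preserve the positive cone. A \emph{root} is a vector $r$ with $r^2=-2$, and $s_r(x)=x+(x\cdot r)r$. Let $\I$ be the set of primitive isotropic vectors in the closure of the positive cone. We equip $V=L/2L$ with the quadratic form $q(x)=x^2/2$, and we call $\alpha\in V$ \emph{singular} if $q(\alpha)=0$ and \emph{nonsingular} otherwise.

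We use the following standard facts (see \cite{CDL25,All18,BP83}). There are $f_1,\ldots,f_{10}\in\I$ with $f_i\cdot f_j=1$ for $i\neq j$, and $L$ has the basis $f_1,\ldots,f_9,h$, where $3h=f_1+\cdots+f_{10}$. The roots
\begin{equation}
\label{eq:simple}
h-f_1-f_2-f_3,\quad f_1-f_2,\quad\ldots,\quad f_9-f_{10}
\end{equation}
form another basis, whose dual graph is a tree, and their reflections generate $W$. The group $W$ acts transitively on $\I$ and on the roots, and it surjects onto $O(V)$. By definition, $\Gamma$ is the kernel of this surjection.

For $i\neq j$ put $e_{ij}=e_{ji}=h-f_i-f_j\in\I$. For distinct $i,j,k$ we have
\[
e_{ij}\cdot f_k=e_{ij}\cdot e_{ik}=1.
\]

A \emph{hyperbolic pair} is a subset $\{f,g\}\subseteq\I$ with $f\cdot g=1$. It defines an involution $\sigma_{f,g}\in\Gamma$, which is the identity on $\langle f,g\rangle$ and $-\mathrm{id}$ on $\langle f,g\rangle^\perp\cong E_8$.

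\begin{theorem}[Coble; see {\cite{All18}} and {\cite[Proposition~3.1]{BMS26}}]
\label{thm:coble}
The group $\Gamma$ is generated by the involutions $\sigma_{f,g}$, where $\{f,g\}$ ranges over all hyperbolic pairs.
\end{theorem}

\subsection{Translations}

Fix $f\in\I$. Put $E_f=f^\perp/\Z f\cong E_8$ and $\mathcal{A}_f=\{g\in\I\mid f\cdot g=1\}$. Every $x\in L$ with $x\cdot f=1$ is congruent modulo $\Z f$ to a unique element of $\mathcal{A}_f$. Thus $\mathcal{A}_f$ is an affine space over $E_f$, on which the stabilizer of $f$ in $W$ acts faithfully. The involution $\sigma_{f,g}$ acts by $x\mapsto 2g-x$. Therefore
\begin{equation}
\label{eq:parallelogram}
\sigma_{f,a}\,\sigma_{f,b}\,\sigma_{f,c}=\sigma_{f,a-b+c}\qquad(a,b,c\in\mathcal{A}_f).
\end{equation}
For $v\in E_f$, the element $t_{f,v}=\sigma_{f,g+v}\,\sigma_{f,g}$ acts by $x\mapsto x+2v$, so it does not depend on $g$. These elements form a subgroup $T_f\cong E_f$ of $\Gamma$, which is normalized by each $\sigma_{f,g}$. If $r$ is a root orthogonal to $f$, then comparing actions on $\mathcal{A}_f$ gives
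\begin{equation}
\label{eq:translation}
s_{r+2mf}\,s_r=t_{f,r}^{\,m}\quad(m\in\Z),\qquad s_r\,t_{f,v}\,s_r=t_{f,v}\,t_{f,r}^{\,v\cdot r}.
\end{equation}

\subsection{The root invariant}
\label{sec:roots}

Let $\pi\colon X\to Y$ be the K3 cover and let $\varepsilon$ be its covering involution. The invariant part of $H=H^2(X,\Z)$ is $H^+=\pi^*L\cong L(2)$. Let $H^-$ be its orthogonal complement, and put $S_-=H^-\cap S_X$, where $S_X=\mathrm{Pic}(X)$. Denote by $W_X$ the Weyl group of $X$.

We recall from \cite[\S\,3]{BGA24} that $S_-$ is negative definite and contains no roots, and that the nef cone of $Y$ is a fundamental chamber for $W_Y$. Moreover, a root $r\in L$ belongs to $\Delta(Y)$ if and only if there is $v_r\in S_-$ with
\[
v_r^2=-4,\qquad \delta_r\coloneqq\tfrac12(\pi^*r+v_r)\in S_X.
\]
This condition depends only on the class of $r$ in $V$. Let $\Phi$ be the set of all the vectors $v_r$.

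\begin{lemma}
\label{lem:roots}
The set $\Phi$ is a root system of ADE-type, and $r\mapsto\pm v_r$ induces a bijection $\Dbar(Y)\to\Phi/\{\pm1\}$ which is compatible with reflections. Every $w\in W_Y$ is the restriction of a unique $\widetilde{w}\in W_X$. Restricting $\widetilde{w}$ to $H^-$ gives a surjection
\[
\psi\colon W_Y\to W(\Phi),\qquad s_r\mapsto s_{v_r}.
\]
\end{lemma}

\begin{proof}
If $v$ and $v'$ are two choices of $v_r$, then $(v+v')/2$ and $(v-v')/2$ lie in $S_-$, and their squares add up to $-4$. Neither is a root, so one of them is zero. Conversely, $v_r$ determines $r$ modulo $2L$ because $H^+$ is primitive.

The roots $\delta_r$ and $\varepsilon\delta_r$ of $S_X$ are orthogonal. The product of their reflections acts as $s_r$ on $H^+$ and as $s_{v_r}$ on $H^-$. Applying it to $\delta_{r'}$ shows that $v_{s_r(r')}=\pm s_{v_r}(v_{r'})$. As $v_r$ is primitive, it also shows that $v_r\cdot v_{r'}$ is even. Hence $\Phi$ is a root system with all roots of the same length. Finally, $\widetilde{w}$ is unique because an element of $W_X$ which fixes an ample class is trivial.
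\end{proof}

\section{Generators and characters of the $2$-congruence subgroup}
\label{sec:gamma}

\subsection{The $55$ involutions}

\begin{definition}
\label{def:55}
Let $\mathcal{P}$ be the set of the following $36+9+10$ hyperbolic pairs:
\begin{enumerate}
\item $\{f_a,f_b\}$ for $1\leq a<b\leq9$;
\item $\{f_a,e_{a+1,a+2}\}$ for $1\leq a\leq 9$, with indices taken modulo $9$ in $\{1,\ldots,9\}$;
\item $\{e_{12},e_{13}\}$, $\{e_{12},e_{23}\}$, and $\{e_{1i},e_{2i}\}$ for $3\leq i\leq10$.
\end{enumerate}
We denote the corresponding involutions by $\sigma_1,\ldots,\sigma_{55}$.
\end{definition}

\begin{definition}
A set $\mathcal{C}$ of hyperbolic pairs is \emph{closed} if $\{f,a\},\{f,b\},\{f,c\}\in\mathcal{C}$ implies $\{f,a-b+c\}\in\mathcal{C}$, where $a-b+c$ is computed in $\mathcal{A}_f$. A vector $f\in\I$ is \emph{full} for $\mathcal{C}$ if $\{f,g\}\in\mathcal{C}$ for all $g\in\mathcal{A}_f$.
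\end{definition}

Suppose that $\mathcal{C}$ is closed, and call $g$ a \emph{neighbor} of $f$ if $\{f,g\}\in\mathcal{C}$. The neighbors of $f$, if there are any, form a coset of a subgroup of $E_f$. This gives the following criterion:
\begin{equation}
\label{eq:criterion}
\text{if $f$ and its neighbors generate $L$, then $f$ is full.}
\end{equation}

\begin{lemma}
\label{lem:fano}
Let $\mathcal{C}$ be closed. Suppose that $f_1,\ldots,f_{10}$ are full and that, for each $i$, the set $\mathcal{C}$ contains some pair $\{e_{ij},e_{ik}\}$. Then all the $e_{ij}$ are full.
\end{lemma}

\begin{proof}
Suppose that $\{e_{ij},e_{ik}\}\in\mathcal{C}$, and let $l\neq i,j$. Then $e_{ik}$, $f_l$, $f_k$ are neighbors of $e_{ij}$, and hence so is $e_{ik}-f_l+f_k=e_{il}$. Repeating the argument at $e_{il}$, we find that $\mathcal{C}$ contains all the pairs $\{e_{il},e_{im}\}$. This holds for every $i$. So $e_{ij}$ has the neighbors $f_k,e_{ik},e_{jk}$ for all $k\neq i,j$. The group generated by these and by $e_{ij}$ contains $f_j=e_{ik}+f_k-e_{ij}$, and likewise $f_i$. Hence it contains $h$, and \eqref{eq:criterion} applies.
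\end{proof}

Consider the set of $19$ vectors
\[
\mathcal{F}=\{f_1,\ldots,f_{10}\}\cup\{e_{12},\ldots,e_{1,10}\}.
\]
Note that every pair in $\mathcal{P}$ contains an element of $\mathcal{F}$.

\begin{proposition}
\label{prop:closed}
A closed set $\mathcal{C}$ containing $\mathcal{P}$ contains all hyperbolic pairs. Consequently, $\sigma_1,\ldots,\sigma_{55}$ generate $\Gamma$.
\end{proposition}

\begin{proof}
Let $a\leq9$. By the pairs in (1) and (2), the group generated by $f_a$ and its neighbors contains $f_1,\ldots,f_9$ and $h$, so $f_a$ is full. Then $e_{12}$ has the neighbors $f_3,\ldots,f_9,e_{13},e_{23}$, which together with $e_{12}$ generate $L$. So $e_{12}$ is full. Now $f_{10}$ has the neighbors $f_1,\ldots,f_9,e_{12}$, so it is full too. By Lemma~\ref{lem:fano} and the pairs in (3), all the vectors in
\[
\mathcal{G}=\{f_i\}\cup\{e_{ij}\}\supseteq\mathcal{F}
\]
are full.

Next, let $w\in W$ be such that all the vectors in $w\mathcal{F}$ are full. Then the closed set $w^{-1}\mathcal{C}$ satisfies the hypotheses of Lemma~\ref{lem:fano}, so all the vectors in $w\mathcal{G}$ are full. We claim that $s\mathcal{F}\subseteq\mathcal{G}$ for the reflection $s$ in each of the roots \eqref{eq:simple}. This is clear for the last nine, which permute the indices. The first one exchanges
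\[
f_1\leftrightarrow e_{23},\qquad f_2\leftrightarrow e_{13},\qquad f_3\leftrightarrow e_{12},
\]
and it fixes $f_j$ and $e_{1j}$ for $j\geq4$. This proves the claim, so all the vectors in $ws\mathcal{F}$ are full. By induction on the length of $w$, every vector in $W\mathcal{F}=\I$ is full.

Finally, the set of pairs whose involution lies in $\langle\sigma_1,\ldots,\sigma_{55}\rangle$ is closed by \eqref{eq:parallelogram}. The last statement follows from Theorem~\ref{thm:coble}.
\end{proof}

\subsection{Generation by translations}

The relations \eqref{eq:parallelogram} have even length. The next lemma shows that the involutions $\sigma_{f,g}$ also satisfy a relation of odd length.

\begin{lemma}
\label{lem:nosign}
There is no homomorphism $\chi\colon\Gamma\to\F_2$ with $\chi(\sigma_{f,g})=1$ for all hyperbolic pairs.
\end{lemma}

\begin{proof}
Suppose that $\chi$ exists. By Theorem~\ref{thm:coble}, its kernel is normal in $W$, and $\Gamma$ is contained in the subgroup $W^+$ of isometries of determinant $1$. So $W^+/\ker\chi$ is a central extension by $\Z/2\Z$ of $W^+/\Gamma$, which is the simple group $\Omega^+_{10}(\F_2)$. This group has trivial Schur multiplier \cite{Atlas}. Hence the extension is a direct product, and $W^+$ has a quotient of order $2$. But the graph of \eqref{eq:simple} is connected, so $W^+$ is generated by the products of two adjacent reflections, and these have order $3$. This is a contradiction.
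\end{proof}

\begin{theorem}
\label{thm:gamma}
The group $\Gamma$ is generated by the $54$ elements $\sigma_1\sigma_i$ for $2\leq i\leq55$. It is also generated by the $19$ subgroups $T_f$ for $f\in\mathcal{F}$.
\end{theorem}

\begin{proof}
Let $K$ be either of the two subgroups in question. We claim that $\sigma_1$ normalizes $K$ and that $\sigma_i\in K\sigma_1$ for all $i$. In the first case this is clear, as $K$ consists of the words of even length in the $\sigma_i$. In the second case, for a fixed $f\in\mathcal{F}$ all the involutions $\sigma_{f,g}$ lie in one right coset of $K$. Any two elements of $\mathcal{F}$ are joined by a chain of hyperbolic pairs inside $\mathcal{F}$, so this coset does not depend on $f$. It contains all the $\sigma_i$. Writing $\sigma_1=k\sigma_{f,g}$ with $k\in K$, we get $\sigma_1T_f\sigma_1^{-1}=kT_fk^{-1}\subseteq K$. The claim follows.

By Proposition~\ref{prop:closed} we have $\Gamma=K\cup K\sigma_1$. If $K\neq\Gamma$, then $K$ has index $2$, and the set of pairs with $\sigma_{f,g}\notin K$ is closed and contains $\mathcal{P}$. It would then contain all hyperbolic pairs, contradicting Lemma~\ref{lem:nosign}.
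\end{proof}

\subsection{The characters of $\Gamma$}

Let $\mathcal{B}$ be the $55$-dimensional space of symmetric bilinear forms on $V$, and let $b_0\in\mathcal{B}$ be the intersection form. To $b\in\mathcal{B}$ we associate a function on hyperbolic pairs:
\[
\chi_b(f,g)=b(f,g)+b(f,f)+b(g,g)\in\F_2.
\]

\begin{lemma}
\label{lem:injective}
If $\chi_b=0$, then $b=0$.
\end{lemma}

\begin{proof}
By Witt's theorem, any two singular vectors $f,g\in V$ with $f\cdot g=1$ lift to a hyperbolic pair. Let $\ell(x)=b(x,x)$, which is linear. Let $f,u\in V$ be distinct, nonzero, singular, and orthogonal. Choose a singular $g$ with $g\cdot f=1$ and $g\cdot u=0$. Then $\chi_b(f,g+u)=\chi_b(f,g)$ gives $b(f,u)=\ell(u)$, and by symmetry $\ell(u)=\ell(f)$. Applying this also to $f$ and $f+u$, we get $\ell(u)=0$. So $\ell$ vanishes on the singular vectors, and $b$ vanishes on orthogonal pairs of them. It vanishes on the other pairs because $\chi_b=0$. As the singular vectors span $V$, we have $b=0$.
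\end{proof}

\begin{proposition}
\label{prop:characters}
There is a $W$-invariant decomposition $\mathcal{B}=\mathcal{B}'\oplus\F_2b_0$ and a $W$-equivariant isomorphism $\mathcal{B}'\cong\mathrm{Hom}(\Gamma,\F_2)$.
\end{proposition}

\begin{proof}
Let $\alpha\in V$ be nonsingular. The mirrors of the roots congruent to $\alpha$ form a locally finite and $\Gamma$-invariant family of hyperplanes in the positive cone. For a general point $x$, let $\nu_\alpha(\gamma)\in\F_2$ be the parity of the number of these mirrors which separate $x$ from $\gamma x$. Such parities are additive along paths, so $\nu_\alpha$ is a homomorphism $\Gamma\to\F_2$ and it does not depend on $x$.

To evaluate $\nu_\alpha(\sigma_{f,g})$, take $x$ close to $f+\sqrt{2}\,g$. The mirrors separating $x$ from $\sigma_{f,g}x$ are then those of the $120$ pairs of opposite roots in $\langle f,g\rangle^\perp\cong E_8$. These pairs correspond bijectively to the nonsingular vectors of $E_8/2E_8$. Hence
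\[
\nu_\alpha(\sigma_{f,g})=(1+\alpha\cdot f)(1+\alpha\cdot g)=\chi_{b_0+\alpha\otimes\alpha}(f,g),
\]
where $\alpha\otimes\alpha$ is the form $(x,y)\mapsto(\alpha\cdot x)(\alpha\cdot y)$. Let $\mathcal{B}'$ be the span of the forms $b_0+\alpha\otimes\alpha$. For each $b\in\mathcal{B}'$, the assignment $\sigma_{f,g}\mapsto\chi_b(f,g)$ extends to a character of $\Gamma$. By Lemma~\ref{lem:injective}, we get a $W$-equivariant injection $\mathcal{B}'\to\mathrm{Hom}(\Gamma,\F_2)$. Since $\chi_{b_0}=1$, Lemma~\ref{lem:nosign} shows that $b_0\notin\mathcal{B}'$.

The tree formed by the roots \eqref{eq:simple} contains $55$ paths, counting single vertices, and the sum of the roots along a path is a root $\beta$. Ordering the paths by length, we see that the forms $\beta\otimes\beta$ are obtained from the standard basis of $\mathcal{B}$ by a unitriangular matrix. So $\mathcal{B}'+\F_2b_0=\mathcal{B}$ and $\dim\mathcal{B}'=54$. The injection is onto because $\Gamma$ is generated by $54$ elements.
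\end{proof}

\section{The bielliptic group of an arbitrary Enriques surface}
\label{sec:special}

\subsection{The specialization homomorphism}

We let automorphisms act on cohomology by push-forward. The discriminant group of $H^+$ is $V$. Hence an element $\gamma\in W$ extends to an isometry $\widehat{\gamma}$ of $H$ which is the identity on $H^-$ if and only if $\gamma\in\Gamma$. In this case $\gamma$ preserves $\Delta(Y)$, so there is a unique $w\in W_Y$ such that $w\gamma$ preserves the nef cone of $Y$. Then $\widetilde{w}\widehat{\gamma}$ is a Hodge isometry which commutes with $\varepsilon$ and maps an ample class to an ample class. By the Torelli theorem, it is induced by a unique automorphism of $X$. This commutes with $\varepsilon$, so it descends to an automorphism $\spc(\gamma)$ of $Y$.

Since $\widehat{\gamma}$ normalizes the group $\{\widetilde{w}\mid w\in W_Y\}$, the map
\[
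\spc\colon\Gamma\to\Aut(Y)
\]
is a homomorphism. Moreover, $\widetilde{w}\widehat{\gamma}\widetilde{w}^{-1}$ is the identity on $H^-$, which gives
\begin{equation}
\label{eq:conjugation}
\spc(w\gamma w^{-1})=\spc(\gamma)\qquad(w\in W_Y).
\end{equation}

\subsection{The image}

If $f\in\I$ is nef, then it is the class of a half-fiber. Let $Y_\eta$ be the generic fiber of the corresponding fibration, and let $\MW(f)=\mathrm{Pic}^0(Y_\eta)\subseteq\Aut(Y)$ be its Mordell--Weil group. A class $x\in L$ has a well-defined restriction $x_\eta\in\mathrm{Pic}(Y_\eta)$, because $K_Y$ is trivial on $Y_\eta$.

\begin{proposition}
\label{prop:image}
Let $f\in\I$ be nef and let $g\in\mathcal{A}_f$. Then $\spc(\sigma_{f,g})$ is a bielliptic involution, and it acts on $Y_\eta$ by $p\mapsto g_\eta-p$. Moreover, $\spc(T_f)=\MW(f)$ and $\spc(\Gamma)=\Biel(Y)$.
\end{proposition}

\begin{proof}
Reflecting $g$ in a component of a fiber changes neither $g_\eta$ nor, by \eqref{eq:conjugation}, $\spc(\sigma_{f,g})$. By minimizing the degree of $g$ with respect to an ample class, we may assume that $g$ meets all such components nonnegatively. Suppose that $R\cdot g<0$ for some smooth rational curve $R$. Then $R=af+bg+u$ with $a<0<b$ and $u\in\langle f,g\rangle^\perp$, and $2ab+u^2=-2$ forces $R=g-f$. So either $g$ is nef or $g=f+R$. In both cases $2f+2g$ defines a bielliptic involution $\iota$, and every bielliptic involution arises in this way.

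We now use Horikawa's models \cite[Chapter~VIII, \S\,18]{BHPV04}. The class $\pi^*(f+g)$ exhibits $X$ as the minimal resolution of a double cover of a ruled surface $Q$, branched along a curve with simple singularities. Here $Q$ is $\mathbb{P}^1\times\mathbb{P}^1$ in the first case and the resolution of a quadric cone in the second, and $H^2(Q,\Z)$ pulls back to $P=\pi^*\langle f,g\rangle$. The covering involution $j$ is a lift of $\iota$, and $\iota$ acts on $Y_\eta$ as the involution of the pencil $|g_\eta|$.

Let $\Sigma$ be the root lattice spanned by the exceptional curves, and let $w_0\in W_X$ be the longest element of its Weyl group. Then $j$ acts as the identity on $P$, as $-\mathrm{id}$ on $(P\oplus\Sigma)^\perp$, and as $-w_0$ on $\Sigma$ \cite[Lemma~2.7]{BMS26}. Hence $j\varepsilon$ acts on $H$ as $w_0\widehat{\sigma}_{f,g}$. At most one element of the coset $W_X\widehat{\sigma}_{f,g}$ is induced by an automorphism, so $\spc(\sigma_{f,g})=\iota$.

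It follows that $\spc(t_{f,v})$ is the translation by $v_\eta$. Every element of $\mathrm{Pic}^0(Y_\eta)$ is of the form $v_\eta$, so $\spc(T_f)=\MW(f)$. Finally, every vector in $\I$ is $W_Y$-equivalent to a nef one. Thus $\spc(\Gamma)=\Biel(Y)$ by \eqref{eq:conjugation} and Theorem~\ref{thm:coble}.
\end{proof}

Combining this with \eqref{eq:conjugation}, Proposition~\ref{prop:closed}, and Theorem~\ref{thm:gamma}, we obtain the following.

\begin{corollary}
\label{cor:generators}
The group $\Biel(Y)$ is generated by the bielliptic involutions $\spc(\sigma_1),\ldots,\spc(\sigma_{55})$, and also by the $54$ elements $\spc(\sigma_1\sigma_i)$. It contains all the Mordell--Weil groups. It is generated by those of the half-fibers which are $W_Y$-equivalent to the $19$ vectors in $\mathcal{F}$.
\end{corollary}

\begin{remark}
The vectors $f_i$ are not required to be nef, so the corollary holds whatever the non-degeneracy invariant of $Y$ is. On a special surface some of the $55$ involutions may coincide.
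\end{remark}

\subsection{The kernel}

Let $N(Y)$ be the subgroup of $\Gamma$ generated by the elements $t_{f,r}=s_{r+2f}s_r$, where $f\in\I$, $r\in\Delta(Y)$, and $f\cdot r=0$. It is contained in $W_Y$, and it is normalized by $\Gamma$ and by $W_Y$.

\begin{lemma}
\label{lem:hermite}
Let $r\in L$ be a root and let $y\in r^\perp$ lie in the positive cone. Then there is $f\in\I$ with $f\cdot r=0$ and $(f\cdot y)^2\leq2y^2$.
\end{lemma}

\begin{proof}
We have $r^\perp\cong U\oplus E_7$. Choose a hyperbolic pair $\{f,g\}$ in $r^\perp$ such that $a=f\cdot y$ is as small as possible. Write $y=bf+ag+u$ with $u\in\langle f,g,r\rangle^\perp\cong E_7$. For $v\in E_7$, replacing $g$ with $g+v-\frac{1}{2}v^2f$ replaces $u$ with $u-av$ modulo $f$. The squared covering radius of $E_7$ is $3/2$ \cite[Chapter~4, \S\,8.2]{CS99}, so we can arrange that $-u^2\leq\frac32a^2$. By minimality $b=g\cdot y\geq a$. Hence $y^2=2ab+u^2\geq a^2/2$.
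\end{proof}

\begin{lemma}
\label{lem:descent}
If $r,r'\in\Delta(Y)$ are congruent modulo $2L$, then $s_{r'}s_r\in N(Y)$.
\end{lemma}

\begin{proof}
We argue by induction on $k=|r\cdot r'|$, and we may assume that $r\cdot r'=k$. As $(r-r')^2=-4-2k$ is divisible by $8$, we have $k\equiv2\pmod4$. The vector $y=r'+\frac{k}{2}r$ lies in $2L\cap r^\perp$, and $2y^2=k^2-4$.

If $k=2$, then $y=2mf$ for some $m\in\Z$ and some $f\in\I$ orthogonal to $r$. So $r'=-(r-2mf)$, and $s_{r'}s_r=t_{f,r}^{-m}$ by \eqref{eq:translation}.

Let $k>2$. After changing the signs of both roots if necessary, $y$ lies in the positive cone. Lemma~\ref{lem:hermite} gives $f\in\I$ orthogonal to $r$ with $0<f\cdot r'=f\cdot y<k$. The root $r''=r-2f$ is congruent to $r$, and it satisfies
\[
s_{r''}s_r\in N(Y),\qquad |r''\cdot r'|=|k-2f\cdot r'|<k.
\]
We conclude by applying the inductive hypothesis to $r''$ and $r'$.
\end{proof}

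\begin{theorem}
\label{thm:kernel}
The homomorphism $\spc$ induces an isomorphism $\Gamma/N(Y)\cong\Biel(Y)$.
\end{theorem}

\begin{proof}
We first show that $\ker(\spc)=\ker\psi$. The isometry $\widetilde{w}\widehat{\gamma}$ which defines $\spc(\gamma)$ acts trivially on $H^{2,0}(X)$, whereas $\varepsilon$ does not. So $\spc(\gamma)=\mathrm{id}$ if and only if $\widetilde{w}\widehat{\gamma}=\mathrm{id}$. In that case $\gamma=w^{-1}\in\ker\psi$. Conversely, if $w\in\ker\psi$, then $\widetilde{w}$ is the identity on $H^-$. Hence $w\in\Gamma$ and $\widehat{w}=\widetilde{w}$, so $\spc(w)=\mathrm{id}$.

Since $\psi(s_r)$ depends only on $r$ modulo $2L$, we have $N(Y)\subseteq\ker\psi$. By Lemma~\ref{lem:descent}, the image of $s_r$ in $W_Y/N(Y)$ also depends only on $r$ modulo $2L$. By Lemma~\ref{lem:roots}, we can therefore denote it by $\theta_v=\theta_{-v}$, where $v=v_r$. These involutions generate $W_Y/N(Y)$, and they satisfy
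\[
\theta_v\,\theta_{v'}\,\theta_v=\theta_{s_v(v')}\qquad(v,v'\in\Phi).
\]
Fix a system of simple roots of $\Phi$. Every root is obtained from a simple one by simple reflections, so the $\theta_v$ with $v$ simple generate $W_Y/N(Y)$. If two simple roots $v,v'$ are orthogonal, then $\theta_v$ and $\theta_{v'}$ commute. If they are adjacent, then $s_v(v')=s_{v'}(v)$, so $\theta_v\theta_{v'}\theta_v=\theta_{v'}\theta_v\theta_{v'}$. These are the Coxeter relations of $W(\Phi)$. We obtain a surjection $W(\Phi)\to W_Y/N(Y)$ whose composition with $\psi$ is the identity. Hence $\ker\psi=N(Y)$, and we conclude by Proposition~\ref{prop:image}.
\end{proof}

\subsection{The abelianization}

\begin{theorem}
\label{thm:abelianization}
The abelianization of $\Biel(Y)$ is $(\Z/2\Z)^k$, where $k=\binom{11-n(Y)}{2}+c(Y)-1$.
\end{theorem}

\begin{proof}
The group $\Biel(Y)$ is generated by finitely many involutions. So, by Theorem~\ref{thm:kernel}, it is enough to count the characters $\chi\colon\Gamma\to\F_2$ which vanish on $N(Y)$. Such a character is $W_Y$-invariant by \eqref{eq:conjugation}. Conversely, suppose that $\chi$ is $W_Y$-invariant, and let $t_{f,r}$ be a generator of $N(Y)$. As $E_f$ is unimodular, there is $v\in E_f$ with $v\cdot r=1$, and then \eqref{eq:translation} gives $\chi(t_{f,r})=0$. By Proposition~\ref{prop:characters},
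\[
k=\dim(\mathcal{B}')^{W_Y}=\dim\mathcal{B}^{W_Y}-1.
\]

For $b\in\mathcal{B}$ and $\alpha\in\Dbar(Y)$ we have
\[
b(s_\alpha x,s_\alpha y)-b(x,y)=(x\cdot\alpha)\,b(\alpha,y)+(y\cdot\alpha)\,b(\alpha,x)+(x\cdot\alpha)(y\cdot\alpha)\,b(\alpha,\alpha).
\]
This vanishes identically if and only if $b(\alpha,\alpha^\perp)=0$. So $b$ is invariant if and only if there is a function $\lambda\colon\Dbar(Y)\to\F_2$ with
\begin{equation}
\label{eq:lambda}
b(\alpha,y)=\lambda(\alpha)\,(\alpha\cdot y)\qquad(\alpha\in\Dbar(Y),\ y\in V).
\end{equation}

Given $\lambda$, let $V_i$ be the span of $\lambda^{-1}(i)$. If \eqref{eq:lambda} has a solution, then $V_0\cap V_1=0$ because $b_0$ is non-degenerate. Conversely, suppose that $V_0\cap V_1=0$. Then $V_0$ and $V_1$ are orthogonal. Indeed, if $\lambda(\alpha)\neq\lambda(\beta)$ and $\alpha\cdot\beta=1$, then $\alpha+\beta\in\Dbar(Y)$ would lie in neither of them. Write $V=V_0\oplus V_1\oplus V_2$. The solutions of \eqref{eq:lambda} are the symmetric forms which equal $0$ on $V_0\times V$, equal $b_0$ on $V_1\times V$, and are arbitrary on $V_2\times V_2$. As $\dim V_2=10-n(Y)$, they form an affine space of dimension $\binom{11-n(Y)}{2}$.

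The admissible functions $\lambda$ are thus those for which $\alpha\mapsto\lambda(\alpha)\alpha$ extends linearly to the span of $\Dbar(Y)$. They form a Boolean ring. Its atoms are the parts of the finest partition of $\Dbar(Y)$ whose spans form a direct sum, so its dimension is $c(Y)$. Hence $\dim\mathcal{B}^{W_Y}=\binom{11-n(Y)}{2}+c(Y)$.
\end{proof}

If $Y$ is very general, then $n(Y)=c(Y)=0$ and $k=54$. Together with Corollary~\ref{cor:generators}, this proves the last assertion of Theorem~\ref{thm:main}.

\section{The automorphism groups of $(\tau,\overline{\tau})$-generic Enriques surfaces}
\label{sec:generic}

\subsection{The bielliptic group is the whole group}

We recall the definition from \cite[\S\,1.1]{BS22}. Let $R\subseteq L$ be an ADE-sublattice of type $\tau$, whose primitive closure has type $\overline{\tau}$. Let $M_R$ be the lattice in $(L(2)\oplus R(2))\otimes\mathbb{Q}$ generated by $L(2)$ and by the vectors $(x,\pm x)/2$ for $x\in R$. The surface $Y$ is \emph{$(\tau,\overline{\tau})$-generic} if the embedding $H^+\subseteq S_X$ is isomorphic to $L(2)\subseteq M_R$ and the only Hodge isometries of the transcendental lattice $T_X$ are $\pm\mathrm{id}$.

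The projection of $M_R$ to the second summand is $\frac12R$. It follows that $\Phi$ is the set of roots of $R$, and that $\Dbar(Y)$ is the image of this set in $V$.

\begin{theorem}
\label{thm:generic}
If $Y$ is $(\tau,\overline{\tau})$-generic, then $\Aut(Y)=\Biel(Y)$.
\end{theorem}

\begin{proof}
An automorphism of $Y$ has a lift $a$ to $X$ which acts trivially on $T_X$. It permutes $\Phi$. By Lemma~\ref{lem:roots}, there is $w\in W_Y$ such that $u=\widetilde{w}^{-1}a$ preserves a system of simple roots of $R$. It is enough to show that $u$ is the identity on $R$. Indeed, then $u$ is the identity on $H^-$, so $u=\widehat{\gamma}$ with $\gamma\in\Gamma$, and the given automorphism is $\spc(\gamma)$.

Since $u$ is trivial on $T_X$, it is trivial on $M_R^\vee/M_R$. Let $y\in R^\vee$ and put $z=uy-y$. We have $(0,y)\in M_R^\vee$, hence $(0,z)\in M_R$. By the definition of $M_R$, this implies that $z\in L\cap\frac12R$. In particular,
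\begin{equation}
\label{eq:glue}
2z\in R\quad\text{and}\quad z^2\in2\Z.
\end{equation}
Let $C$ be an irreducible component of $R$. We apply \eqref{eq:glue} to the vectors $y\in C^\vee$.

Suppose that $u(C)\neq C$. As $R$ has rank at most $9$, the component $C$ has rank at most $4$. Moreover $z^2=2y^2$, so every $y\in C^\vee$ has integral square. Hence $C\cong D_4$, and $C\oplus u(C)$ together with the vectors $z$ generates a copy of $E_8$ in $L$. Then $(\tau,\overline{\tau})$ is $(2D_4,E_8)$ or $(2D_4+A_1,E_8+A_1)$. These are the cases $142$ and $170$ in the table of \cite[\S\,1.1]{BS22}, for which no $(\tau,\overline{\tau})$-generic surface exists.

Suppose that $u$ preserves $C$ and acts on it nontrivially. If $C$ has type $E_6$, or type $A_m$ with $m\neq1,3$, then $u$ acts as $-\mathrm{id}$ on $C^\vee/C$. This group is not killed by $4$, which contradicts $2z\in R$. If $C$ has type $D_m$ with $m\geq3$, where $D_3=A_3$, then $u$ maps some class of $C^\vee/C$ to another one. Their difference is a class whose vectors have odd square, which contradicts $z^2\in2\Z$. So $u$ is the identity on every component.
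\end{proof}

\subsection{Examples}

If $\tau=\overline{\tau}$, then $R/2R$ injects into $V$. So $n(Y)$ is the rank of $\tau$, and $c(Y)$ is the number of its connected components. For instance, $\Aut(Y)$ has abelianization $(\Z/2\Z)^{45}$ for a very general nodal Enriques surface. In Table~\ref{tab:examples} we list the invariants of the $14$ families for which the non-degeneracy invariant is not shown to be $10$ in \cite{MRS23}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
No.\ in \cite{BS22} & $\tau$ & $\overline{\tau}$ & $n(Y)$ & $c(Y)$ & $k$\\
\hline
$84$ & $D_7$ & $D_7$ & $7$ & $1$ & $6$\\
$85$ & $E_7$ & $E_7$ & $7$ & $1$ & $6$\\
$121$ & $D_7+A_1$ & $D_7+A_1$ & $8$ & $2$ & $4$\\
$122$ & $E_7+A_1$ & $E_7+A_1$ & $8$ & $2$ & $4$\\
$123$ & $E_7+A_1$ & $E_8$ & $7$ & $1$ & $6$\\
$143$ & $D_8$ & $D_8$ & $8$ & $1$ & $3$\\
$144$ & $D_8$ & $E_8$ & $7$ & $1$ & $6$\\
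$145$ & $E_8$ & $E_8$ & $8$ & $1$ & $3$\\
$158$ & $D_7+2A_1$ & $D_9$ & $8$ & $1$ & $3$\\
$159$ & $E_7+2A_1$ & $E_8+A_1$ & $8$ & $2$ & $4$\\
$171$ & $D_8+A_1$ & $E_8+A_1$ & $8$ & $2$ & $4$\\
$172$ & $E_8+A_1$ & $E_8+A_1$ & $9$ & $2$ & $2$\\
$176$ & $E_7+A_2$ & $E_7+A_2$ & $9$ & $2$ & $2$\\
$184$ & $D_9$ & $D_9$ & $9$ & $1$ & $1$\\
\hline
\end{tabular}
\medskip
\caption{The abelianization of $\Aut(Y)$ is $(\Z/2\Z)^k$.}
\label{tab:examples}
\end{table}

\begin{remark}
The formula can be tested on groups which were found by other methods. The families $172$ and $184$ are Kond\=o's types I and II. Their automorphism groups are the dihedral group of order $8$ and $\mathfrak{S}_4$ \cite{Kon86}, which have $k=2$ and $k=1$. For $\tau=\overline{\tau}=E_6$ we get $k=10$, in agreement with Shimada's presentation of the group of a general surface of Hessian type by ten involutions \cite{Shi17}.
\end{remark}

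\end{document}
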